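# Interpolation synthesis beyond concave inequalities: undecidability and a complete combination with *EUF*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three interpolation problems for general polynomial constraints over the reals are settled. First, it is undecidable whether a path of three formulas has a sequence interpolant with one polynomial inequality at each cut. This holds with three shared variables per cut, for conjunctions of linear inequalities and one quadratic inequality, whereas on compact domains such interpolants always exist. Second, a complete interpolation algorithm is given for arbitrary polynomial constraints combined with uninterpreted function symbols (*EUF*). Deciding whether a quantifier-free interpolant exists in this theory is EXPSPACE-complete, and doubly exponential size is both sufficient and necessary. Third, the same problem is undecidable if the only function symbol is unary and known to be monotone.

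## 1 Introduction

Model checkers use Craig interpolants to turn the infeasibility of a program path into candidate invariants [13, 19]. For linear arithmetic, interpolants can be read off Motzkin's transposition theorem. This gives one inequality at each cut of a path, and it combines well with uninterpreted functions.

A line of work has carried this approach to nonlinear arithmetic by semi-definite programming (SDP). Dai, Xia and Zhan [9] treated formulas without local variables. Gan, Dai, Xia, Zhan, Kapur and Chen [11] generalized Motzkin's theorem to concave quadratic inequalities, and combined it with *EUF* through the framework of local theory extensions [24]. For general equations they gave a Gröbner basis procedure that may fail. They asked how far conditions such as concavity and the Archimedean condition can be exploited.

Gan et al. [12] later gave a complete method for single-inequality interpolants in the Archimedean case. They left open strict inequalities and combination with other theories. Wu et al. [25] reached unbounded domains under a disjointness condition at infinity. Jovanović and Dutertre [14] gave a complete procedure for pure nonlinear arithmetic, with no bound on the number of inequalities in the result.

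We determine what is possible in three of these directions.

1. **Paths (Theorem 1).** Separability of two semialgebraic sets by a polynomial is decidable [1]. We show that the corresponding problem with two cuts is undecidable, even for linear formulas. It remains so if any fixed number of polynomials is allowed at each cut. Admitting either unbounded variables or strict inequalities is enough. Hence the hierarchies of [12, 25] cannot be extended to a decision procedure for such paths.
2. **Combination with *EUF* (Theorems 2–5).** In the full combined theory a quantifier-free interpolant need not exist. We characterize the pairs that have one, and give an algorithm that finds one whenever it exists. The existence problem is EXPSPACE-complete.
3. **Monotone functions (Theorem 6).** Monotonicity is a standard example of a local theory extension. We show that it makes interpolant existence undecidable, although satisfiability remains decidable.

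Several ingredients have earlier sources. The sign symmetry in Lemma 3 is the classical fan obstruction of real algebraic geometry [3]. Counter machines were used by Monniaux [21] to prove undecidability of invariant existence. The new step is to use the sign symmetry to make a loop-free path behave like a loop.

Bruttomesso, Ghilardi and Ranise [8] characterized the theories whose combination with *EUF* always has quantifier-free interpolants. Theorem 2 is a version of their equality interpolation condition for a single pair of formulas. Interpolant existence as a decision problem has been studied for other logics, see [15]. The reductions between subalgebra membership and ideal membership in Section 4 are standard; their complexity is studied by Kayser [16]. Encoding the solutions of a Diophantine equation as exponents of monomials goes back to Adler [2].

Section 2 fixes notation and states the results we quote. Section 3 treats paths, Section 4 the combination with *EUF*, and Section 5 monotone functions. Section 6 concludes.

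## 2 Preliminaries

Terms are built from variables and constants by $+,-,\times$ and, from Section 4 on, by function symbols. Formulas are Boolean combinations of equations and inequalities between terms, interpreted over $\mathbb R$. Input formulas have rational constants. Interpolants may have real constants. The *length* of a formula is its length as a string, with powers written as products. For input length $N$, *doubly exponential* means at most $2^{2^{N^{O(1)}}}$.

**Definition 1.** Let $\phi\wedge\psi\models\bot$. An *interpolant* of $\phi$ and $\psi$ is a quantifier-free formula $I$ over their common variables and function symbols such that $\phi\models I$ and $I\wedge\psi\models\bot$.

**Definition 2.** Let $\phi_1(\mathbf x)\wedge\phi_2(\mathbf x,\mathbf x')\wedge\phi_3(\mathbf x')\models\bot$, where each $\phi_i$ may also have local variables. A *sequence interpolant* is a pair $I_1(\mathbf x),I_2(\mathbf x')$ with
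$$\phi_1\models I_1,\qquad I_1\wedge\phi_2\models I_2,\qquad I_2\wedge\phi_3\models\bot .$$
It has *width* $k$ if each $I_i$ is a Boolean combination of sign conditions on at most $k$ polynomials.

Section 4 uses the following known results.

**(F1) Cylindrical decomposition** [5, Chapters 5 and 11]. Given rational polynomials in $v_1,\dots,v_n$, one computes finite sets $\mathcal P_i\subset\mathbb Q[v_1,\dots,v_i]$ by $n$ rounds of subresultants. They induce a partition of $\mathbb R^n$ into cells, homeomorphic to open cubes, on which the given polynomials have constant signs. On each cell, given the earlier coordinates, $v_i$ either ranges over an open interval or is a root of constant finite multiplicity of a fixed member of $\mathcal P_i$. The sets $\mathcal P_i$ and an algebraic sample point of every cell are computed in doubly exponential time.

**(F2) Degree bounds.** The ideal of a smooth irreducible complex affine variety of degree $\delta$ is generated in degree at most $\delta$ [22, Theorem 1 and its proof]. An ideal in $n$ variables generated in degree at most $\delta$ has, for every monomial order, a Gröbner basis of degree at most $2(\delta^2/2+\delta)^{2^{n-1}}$ [10].

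**(F3) Local quantifier elimination** [4]. Let $F$ be a formula in $s$ polynomials of degree at most $2$, each involving at most $n$ of the free variables. A block of $n$ existential quantifiers can be eliminated from $F$ in $s^{O(n)}2^{n^{O(1)}}|F|$ operations, whatever the total number of free variables.

**(F4) Parallel algebra** [6, 7, 23]. Characteristic polynomials and iterated products of integer matrices are computable in polylogarithmic space. Consider a real sentence with two quantifier blocks, $n$ variables, and $s$ polynomials of degree $d$ and coefficient length $L$. It is decidable in space $(n\log(sdL))^{O(1)}$, plus the space for evaluating its Boolean part.

**(F5) Ideal membership** [18]. Deciding $g\in(h_1,\dots,h_m)$ in $\mathbb Q[\mathbf x]$ is EXPSPACE-hard. There are positive instances with $O(r)$ symbols in which every representation $g=\sum q_ih_i$ has a cofactor of degree at least $2^{2^{r-1}}$. Both statements also hold for real cofactors, as one sees by applying a $\mathbb Q$-linear projection $\mathbb R\to\mathbb Q$ to the coefficients.

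## 3 Sequence interpolants without the Archimedean condition

**Problem 1.** Fix $k\ge1$. Given $\phi_1,\phi_2,\phi_3$ as in Definition 2, decide whether they have a sequence interpolant of width $k$.

If the three formulas define compact sets, the answer is always yes. By the Weierstrass theorem, choose $p_1$ positive on $\phi_1$ and negative on the projection of $\phi_2\wedge\phi_3$. Then choose $p_2$ positive on the projection of $p_1\ge0\wedge\phi_2$ and negative on $\phi_3$. The pair $p_1>0$, $p_2>0$ is a sequence interpolant. Both halves of compactness turn out to be needed even for decidability.

**Theorem 1.** *For every $k\ge1$, Problem 1 is undecidable for disjunctions of conjunctions of linear inequalities with $k+2$ shared variables at each cut. This holds in each of the following cases:*

*(a) all inequalities are nonstrict;*

*(b) all variables are bounded.*

*It is also undecidable when each $\phi_i$ is a conjunction of nonstrict linear inequalities and one nonstrict quadratic inequality.*

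We first encode a counter machine as a transition system in the plane. We then reduce the existence of an invariant for this system to Problem 1.

### 3.1 A transition system in the plane

Let $M$ be a deterministic two-counter machine with locations $1,\dots,L$ and initial configuration $C_0=(1,0,0)$. Assume that $M$ either halts or visits infinitely many configurations. It is undecidable which is the case: apply Minsky's simulation [20] to a machine that also counts its steps.

Add a location $0$. Every configuration at a location $\ell\ge1$ may move to location $0$ with the same counters. At location $0$, either counter may be decremented if it is positive. Let $\mathcal C$ be the set of configurations reachable from $C_0$. There are two cases.

- If $M$ halts, then $\mathcal C$ is finite and its transition graph is acyclic.
- Otherwise $\mathcal C$ contains $(0,c,0)$ for all $c$, or contains $(0,0,c)$ for all $c$.

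For $s_1,s_2\in[0,1]$, write $\langle\ell;s_1,s_2\rangle$ for the point $(2\ell+s_1,s_2)$ of the box $B=[0,2L+1]\times[0,1]$. For $C=(\ell,c_1,c_2)$ and $t\in(\frac12,1)^2$, put
$$C[t]=\langle \ell;\,2^{-c_1}t_1,\,2^{-c_2}t_2\rangle .$$
The point $C[t]$ determines both $C$ and $t$.

Define a relation $\mathit{Step}\subset B\times B$ with one disjunct for each kind of move. Each disjunct changes the location as the move does, and acts on the coordinates as follows.

- An increment of counter $i$ halves $s_i$.
- A decrement requires $s_i\le\frac12$ and doubles $s_i$.
- A successful zero test requires $s_i\ge\frac12$.

All other coordinates stay unchanged. Thus $\mathit{Step}$ is a finite union of compact polytopes. The successors of $C[t]$ are exactly the points $C'[t]$ with $C\to C'$. Finally, let
$$\mathit{Init}=\{C_0[t]: t\in[\tfrac58,\tfrac34]^2\},\qquad
\mathit{Bad}=\{\langle0;t_1,t_2\rangle: t\in[\tfrac12,1]^2,\ \max(t_1,t_2)\ge\tfrac78\}.$$

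**Lemma 1.** *If $M$ halts, there is a polynomial $q$ with $q>0$ on $\mathit{Init}$, $q<0$ on $\mathit{Bad}$, and $q(s')>2q(s)$ whenever $\mathit{Step}(s,s')$.*

*Proof.* Since the graph on $\mathcal C$ is finite and acyclic, there are numbers $A_C\ge2$ with $A_{C'}\ge2A_C$ whenever $C\to C'$. Let $b\ge0$ be a continuous function that equals $1$ on $[\frac58,\frac34]^2$ and has compact support in $(\frac12,\frac78)^2$. Define
$$\tilde q(C[t])=-1+A_C\,b(t)\quad(C\in\mathcal C),$$
and $\tilde q=-1$ elsewhere. Then $\tilde q$ is continuous, $\tilde q\ge1$ on $\mathit{Init}$, and $\tilde q=-1$ on $\mathit{Bad}$.

Suppose $\mathit{Step}(s,s')$. If $\tilde q(s)=-1$, then $\tilde q(s')-2\tilde q(s)\ge1$, because $\tilde q\ge-1$. Otherwise $s=C[t]$ and $s'=C'[t]$ with $C\in\mathcal C$ and $C\to C'$, so
$$\tilde q(s')-2\tilde q(s)=1+(A_{C'}-2A_C)\,b(t)\ge1 .$$
Any polynomial within $\frac14$ of $\tilde q$ on $B$ therefore has the required properties. ∎

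When $M$ does not halt, there is no invariant even if the invariant conditions are waived on a thin set.

**Lemma 2.** *Let $Z$ be the zero set of a nonzero real analytic function on $\mathbb R^2$, and let $X$ be a union of connected components of $B\setminus Z$. Suppose that*

*(i) $\mathit{Init}\setminus Z\subseteq X$ and $X\cap\mathit{Bad}=\emptyset$;*

*(ii) if $s\in X$, $\mathit{Step}(s,s')$ and $s'\notin Z$, then $s'\in X$.*

*Then $M$ halts.*

*Proof.* The set $Z$ has measure zero and $\mathcal C$ is countable. So we can fix $t\in[\frac58,\frac34]^2$ with $C[t]\notin Z$ for all $C\in\mathcal C$. By (i) and (ii), all these points lie in $X$.

Suppose that $M$ does not halt. By symmetry, assume that $(0,c,0)\in\mathcal C$ for all $c$. The segment $\{\langle0;r,t_2\rangle:0\le r\le1\}$ is not contained in $Z$, so it meets $Z$ in finitely many points. Hence, for some $\delta>0$, its points with $0<r<\delta$ lie in a single component of $B\setminus Z$. They include $\langle0;2^{-c}t_1,t_2\rangle$ for large $c$, so they all lie in $X$.

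Choose $c$ with $2^{-c}<\delta$. Choose $r\in[\frac78,1)$ such that none of the points $\langle0;2^{-j}r,t_2\rangle$, $0\le j\le c$, lies in $Z$. The point with $j=c$ is in $X$. Applying (ii) to $c$ decrements gives $\langle0;r,t_2\rangle\in X\cap\mathit{Bad}$, a contradiction. ∎

### 3.2 From invariants to interpolants

The shared variables are $\mathbf x=(s,w)$ and $\mathbf x'=(s',w')$, with $s,s'\in\mathbb R^2$ and $w,w'\in\mathbb R^k$. Let
$$\Omega=\{w:|w_j|\ge1\text{ for all }j\}\ \text{ in case (a)},\qquad
\Omega=\{w:0<|w_j|\le1\text{ for all }j\}\ \text{ in case (b)}.$$
Let $\Omega^+$ be the part of $\Omega$ where all coordinates are positive. Define
$$
\begin{aligned}
\phi_1&:= s\in\mathit{Init}\wedge w\in\Omega^+,\\
\phi_2&:=\big(s\in B\wedge w\in\Omega\wedge s'=s\wedge w'=w\big)\ \vee\ \big(\mathit{Step}(s,s')\wedge w,w'\in\Omega^+\wedge w=2w'\big),\\
\phi_3&:=\big(s'\in\mathit{Init}\wedge w'\in\Omega\setminus\Omega^+\big)\ \vee\ \big(s'\in\mathit{Bad}\wedge w'\in\Omega^+\big).
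\end{aligned}\tag{1}
$$
These formulas are jointly unsatisfiable. Indeed, $\phi_1\wedge\phi_2$ forces $w'\in\Omega^+$ and $s'=C[t]$ for some $C$ and some $t\in[\frac58,\frac34]^2$, and no such point is in $\mathit{Bad}$.

The first disjunct of $\phi_2$ only says that $I_1$ implies $I_2$. To obtain an invariant we need the converse implication. The next lemma shows that the width bound forces it.

**Lemma 3.** *The formulas (1) have a sequence interpolant of width $k$ iff $M$ halts.*

*Proof.* Suppose that $M$ halts, and take $q$ from Lemma 1. Let both $I_1$ and $I_2$ be
$$w_1q(s)>0\ \wedge\ w_2>0\ \wedge\dots\wedge\ w_k>0,$$
written in the respective variables. This formula follows from $\phi_1$, is preserved by each disjunct of $\phi_2$, and contradicts each disjunct of $\phi_3$.

Conversely, let $I_1,I_2$ be a sequence interpolant of width $k$. After dropping zero polynomials and padding with the constant $1$, each $I_i$ tests a list of exactly $k$ nonzero polynomials. Let $\Phi_i\subseteq\{\pm1\}^k$ be the set of sign vectors without zero entries on which $I_i$ is true. We regard $\{\pm1\}^k$ as a multiplicative group with identity $\mathbf 1$.

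*Step 1: limiting signs.* Let $\omega\in\{\pm1\}^k$. Say that a property of $w$ holds *eventually in the orthant $\omega$* if it holds when $w$ has signs $\omega$, $|w_k|$ is large enough, $|w_{k-1}|$ is large enough in terms of $w_k$, and so on down to $w_1$. In case (b), read "small" for "large". This notion is preserved under conjunction and under scaling $w$ by a positive constant.

For a nonzero polynomial $p(s,w)$, take the coefficient of the highest power of $w_1$. In that coefficient take the coefficient of the highest power of $w_2$, and so on. In case (b), take lowest powers. This gives an exponent vector $\alpha$ and a nonzero polynomial $p^\circ(s)$. If $p^\circ(s)\ne0$, then eventually in the orthant $\omega$ the sign of $p(s,w)$ is $\omega^\alpha\operatorname{sign}p^\circ(s)$.

Let $Z$ be the zero set of the product of all $2k$ polynomials $p^\circ$. For $s\notin Z$, the eventual sign vector of the list of $I_i$ is $\sigma_i(s)\chi_i(\omega)$. Here $\sigma_i(s)$ is the sign vector of the $p^\circ(s)$, and $\chi_i$ is an endomorphism of $\{\pm1\}^k$ that does not depend on $s$. The set of orthants in which $I_i(s,\cdot)$ eventually holds is therefore
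$$X_i(s)=\{\omega:\sigma_i(s)\chi_i(\omega)\in\Phi_i\}.$$
For $s,s'\in B\setminus Z$, Definition 2 gives:

- **(A)** $X_1(s)\subseteq X_2(s)$;
- **(B)** if $s\in\mathit{Init}$, then $\mathbf 1\in X_1(s)$ and $X_2(s)\subseteq\{\mathbf 1\}$;
- **(C)** if $s\in\mathit{Bad}$, then $\mathbf 1\notin X_2(s)$;
- **(D)** if $\mathit{Step}(s,s')$ and $\mathbf 1\in X_1(s)$, then $\mathbf 1\in X_2(s')$.

*Step 2: the converse implication.* Take $s\in\mathit{Init}\setminus Z$. By (A) and (B), $X_1(s)=X_2(s)=\{\mathbf 1\}$. Each $X_i(s)$ is a union of cosets of $\ker\chi_i$. So $\chi_i$ is injective, and hence bijective.

It follows that $|X_i(s)|=|\Phi_i|$ for every $s\notin Z$, and we have just seen that this number is $1$. By (A), $X_1(s)=X_2(s)$ for all $s\in B\setminus Z$.

*Step 3: an invariant.* Put $X=\{s\in B\setminus Z:\mathbf 1\in X_1(s)\}$. Since $\sigma_1$ is locally constant, $X$ is a union of components of $B\setminus Z$. By Step 2 and (B)–(D), it satisfies the hypotheses of Lemma 2. So $M$ halts. ∎

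*Proof of Theorem 1.* Lemma 3 proves (a) and (b). For the last claim, write a formula of case (a) as $\bigvee_j A_j\mathbf v\ge\mathbf b_j$. Using fresh local variables $\lambda_j,\mu_j$, replace it by
$$\bigwedge_j\big(\lambda_j\ge0\wedge\mu_j\ge0\wedge A_j\mathbf v+\mu_j(1,\dots,1)^T\ge\mathbf b_j\big)\ \wedge\ \sum_j\lambda_j\ge1\ \wedge\ \sum_j\lambda_j\mu_j\le0 .$$
This formula forces some $\mu_j$ to vanish, and its projection to $\mathbf v$ is the original set. So the sequence interpolants are unchanged. ∎

**Corollary 1.** *No computable function of the input bounds the least degree of a sequence interpolant of width $k$, when one exists.*

*Proof.* For a fixed degree there are finitely many Boolean shapes. For each shape, the existence of suitable coefficients is a first-order sentence over $\mathbb R$, hence decidable. A computable degree bound would therefore decide Problem 1. ∎

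**Remark 1.** The reduction leaves a wide gap between its positive and negative instances.

If $M$ halts and $k=1$, the polynomial $p=wq(s)$ satisfies $p>0$ on $\phi_1$, $p(\mathbf x')\ge p(\mathbf x)$ on $\phi_2$, and $p<0$ on $\phi_3$. These conditions are linear in $p$, as in the SDP methods.

If $M$ does not halt, then in case (b) the proof of Lemma 3 applies word for word to real analytic functions on $\mathbb R^{k+2}$. So the problem is undecidable for every class of functions between the polynomials and the analytic functions. This includes the templates $h_1+h_2\sqrt{1+\|\mathbf x\|^2}$ of [25].

## 4 Combination: polynomial constraints with uninterpreted function symbols (*EUF*)

### 4.1 Problem formulation

**Problem 2.** Given quantifier-free formulas $\phi,\psi$ with uninterpreted function symbols and $\phi\wedge\psi\models\bot$, decide whether they have an interpolant, and construct one if they do.

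There is no bound on the width here. The difficulty is that an interpolant can apply a function symbol only to terms.

**Example 1.** Let
$$\phi:=y^2=x^2\wedge y\ge0\wedge f(y)>0,\qquad \psi:=z^2=x^2\wedge z\ge0\wedge f(z)\le0 .$$
The ideal $(y^2-x^2)$ contains no polynomial $y-t(x)$, so the Gröbner basis procedure of [11] fails. Nevertheless $(x\ge0\wedge f(x)>0)\vee(x<0\wedge f(-x)>0)$ is an interpolant. If $x^2$ is replaced by $x$ in both formulas, there is no interpolant. This follows from Theorem 2 below, since $\sqrt x$ is not piecewise polynomial.

**Flatten and purify.** Replace each function application in $\phi$ by a fresh variable for its value, and introduce fresh variables equal to its arguments. For any two applications of the same symbol in $\phi$, add the clause that equal arguments give equal values. With further fresh variables, reduce all polynomials to degree at most $2$. Call the result $\overline\phi(\mathbf x,\mathbf y)$, and construct $\overline\psi(\mathbf x,\mathbf z)$ in the same way. Here $\mathbf x$ lists the common variables, and the total number $n$ of variables is linear in the input length.

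Let $E=E_\phi\sqcup E_\psi$ index the applications of common function symbols. An index $e$ has a symbol $f_e$, a tuple $\mathbf a_e$ of argument variables and a value variable $c_e$. Two indices $e,e'$ *conflict* at a point of $\mathbb R^n$ if $f_e=f_{e'}$, $\mathbf a_e=\mathbf a_{e'}$ and $c_e\ne c_{e'}$ there. For $J\subseteq E$, write $\mathbf c_J=(c_e)_{e\in J}$ and
$$S_J=\{\xi\in\mathbb R^n:\ \xi\models\overline\phi\wedge\overline\psi\text{ and no two members of }J\text{ conflict at }\xi\}.$$
The hypothesis $\phi\wedge\psi\models\bot$ says that $S_E=\emptyset$.

**Definition 3.** A *witness for $J$* is a pair $(e,\mathbf p)$, where $e\in E\setminus J$ and $\mathbf p$ is a tuple of polynomials in $\mathbb R[\mathbf x,\mathbf c_J]$ of the same length as $\mathbf a_e$. It *covers* the points at which $\mathbf a_e=\mathbf p$.

### 4.2 Existence of interpolants

**Theorem 2.** *The formulas $\phi$ and $\psi$ have an interpolant iff each $S_J$ is covered by finitely many witnesses for $J$. Given an interpolant $I$, the witnesses can be chosen of degree at most the length of $I$.*

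*Proof.* *Only if.* Let $I$ be an interpolant, and fix $J$. In the argument tuple of each function application in $I$, replace every maximal function subterm by $0$ or by a variable $c_e$ with $e\in J$, in all possible ways. This gives a finite set $\mathcal W$ of polynomial tuples, of degree at most the length of $I$. We claim that the witnesses $(e,\mathbf p)$ with $\mathbf p\in\mathcal W$ cover $S_J$.

Suppose that $\xi\in S_J$ is not covered. Define a model $\mathcal M_\phi$ whose variables take their values from $\xi$. The symbols local to $\phi$ are interpreted in agreement with $\xi$. A common symbol $f$ takes at a point $\alpha$ the value

- $c_e$, if $f_e=f$ and $\mathbf a_e=\alpha$ for some $e\in E_\phi$;
- otherwise $c_e$, if $f_e=f$ and $\mathbf a_e=\alpha$ for some $e\in J$;
- otherwise $0$.

This is well defined, and $\mathcal M_\phi\models\phi$. Define $\mathcal M_\psi\models\psi$ symmetrically.

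We show by induction that each application $f(\tau)$ in $I$ has the same value in both models, and that this value is $0$ or some $c_e$ with $e\in J$. By the induction hypothesis, $\tau$ evaluates in both models to $\alpha=\mathbf p(\xi)$ for some $\mathbf p\in\mathcal W$. Since $\xi$ is not covered, every $e$ with $f_e=f$ and $\mathbf a_e=\alpha$ belongs to $J$. If there is no such $e$, both models give $0$. Otherwise all such $e$ have the same value $c_e$, because $\xi\in S_J$, and both models give that value.

Thus $I$ has the same truth value in a model of $\phi$ and in a model of $\psi$, a contradiction.

*If.* Let $W_J$ be a finite set of witnesses covering $S_J$. A *chain* is a sequence $(e_1,\mathbf p_1),\dots,(e_r,\mathbf p_r)$ with $(e_i,\mathbf p_i)\in W_{\{e_1,\dots,e_{i-1}\}}$ for all $i$. Its length is at most $|E|$. It defines terms
$$\tau_i=\mathbf p_i(\mathbf x,t_1,\dots,t_{i-1}),\qquad t_i=f_{e_i}(\tau_i)$$
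over the common symbols. Let $T$ be the finite set of all terms $t_i$ of all chains. Consider
$$\exists\mathbf y\ \Big(\overline\phi\ \wedge\bigwedge_{e\in E_\phi}\ \bigwedge_{f_e(\tau)\in T}\big(\mathbf a_e=\tau\rightarrow c_e=f_e(\tau)\big)\Big).\tag{2}$$
Treat the members of $T$ and their arguments as free variables, eliminate the quantifiers, and substitute the terms back. Let $I$ be the result. Clearly $\phi\models I$.

Suppose that some model satisfies $I\wedge\psi$. Take $\mathbf y$ as in (2), and give $\mathbf z$ its values in the model. This yields a point $\xi\in S_\emptyset$. Call a chain *correct* if $\mathbf a_{e_i}=\tau_i$ and $c_{e_i}=t_i$ for all $i$, with the terms evaluated in the model. The empty chain is correct.

Take a correct chain, with index set $J$. For $e\in J$, the value $c_e$ is the actual value of $f_e$ at $\mathbf a_e$, so $\xi\in S_J$. Hence some $(e,\mathbf p)\in W_J$ covers $\xi$. Append it to the chain, and let $\tau$ be the new argument tuple. Then $\mathbf a_e=\tau$. Moreover $c_e=f_e(\tau)$: this follows from (2) if $e\in E_\phi$, and from the choice of $\mathbf z$ if $e\in E_\psi$.

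So every correct chain extends to a longer correct chain, which is impossible. Thus $I\wedge\psi\models\bot$. ∎

### 4.3 Computing witnesses

To make Theorem 2 effective, we bound the degree of the witnesses and reduce their existence to linear algebra at a single point.

Write $v_1,\dots,v_n$ for the variables. A *triangular system* $Q$ consists of polynomials $Q_i\in\mathbb Q[v_1,\dots,v_i]$, for $i$ in a subset of $\{1,\dots,n\}$. The variables whose index is not in this subset are called *free*. Put $\Delta=\prod_i\partial Q_i/\partial v_i$. A real zero $\xi$ of $Q$ is *regular* if $\Delta(\xi)\ne0$.

Near a regular zero, the real zeros of $Q$ form an analytic manifold with the free variables as coordinates. Let $V_\xi$ denote its germ at $\xi$. For a free variable $v_j$, let $Y_j$ be $\Delta$ times differentiation with respect to $v_j$ along this manifold. By Cramer's rule, $Y_j$ is a polynomial vector field. For a multi-index $\beta$, let $Y^\beta$ be the product of the $Y_j^{\beta_j}$ in a fixed order.

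**Lemma 4.** *Let $Q$ have degree at most $\delta$, let $\xi$ be a regular zero, and put*
$$\delta_1=(n\delta+1)\delta^n,\qquad D=\big\lceil 2(\delta_1^2/2+\delta_1)^{2^n}\big\rceil .$$

*(i) Let $a$ be a variable and $\mathbf w$ a tuple of other variables. If $a$ agrees on $V_\xi$ with a polynomial in $\mathbb R[\mathbf w]$, then it agrees with one of degree at most $D$.*

*(ii) A polynomial $h$ of degree at most $D$ vanishes on $V_\xi$ iff $(Y^\beta h)(\xi)=0$ for all $|\beta|\le D\delta_1$.*

*Proof.* The complex variety $\{Q=0,\ u\Delta=1\}\subset\mathbb C^{n+1}$ is smooth by the Jacobian criterion. Let $V$ be its irreducible component through $(\xi,1/\Delta(\xi))$. By Bézout's inequality, $\deg V\le\delta_1$. The free variables are local coordinates on both $V$ and $V_\xi$, and a polynomial has the same power series on both. Hence a polynomial vanishes on $V_\xi$ iff it lies in the ideal $\mathfrak p$ of $V$.

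(i) Take a lexicographic order in which the variables $\mathbf w$ are smallest and $a$ comes next. By (F2), $\mathfrak p$ has a Gröbner basis of degree at most $D$. By hypothesis, $\mathfrak p$ contains a polynomial with leading monomial $a$. Since $1\notin\mathfrak p$, so does the basis. Up to a scalar, this basis element is $a-p(\mathbf w)$ with $p\in\mathbb C[\mathbf w]$ and $\deg p\le D$. Now take the real part of $p$.

(ii) The $Y_j$ form a frame near $\xi$. So the stated conditions say that the power series of $h$ has order greater than $D\delta_1$. They certainly hold if $h$ vanishes on $V_\xi$.

Suppose instead that the series has finite order $\mu$. Choose a line through $\xi$, in the free coordinates, along which the order is exactly $\mu$. The part of $V$ over this line has a component through our point that is a curve of degree at most $\delta_1$, smooth at that point. The polynomial $h$ does not vanish identically on this curve. Bézout's theorem gives $\mu\le D\delta_1$. ∎

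Lemma 4 shows that, for given $J$ and $e\notin J$, a witness $(e,\mathbf p)$ covers $V_\xi$ iff the system
$$Y^\beta(\mathbf a_e-\mathbf p)(\xi)=0\quad(|\beta|\le D\delta_1),\qquad\deg\mathbf p\le D,\tag{3}$$
has a solution, and every solution gives such a witness. This system is linear in the coefficients of $\mathbf p$, and its entries are polynomials in $\xi$.

Now take a cylindrical decomposition adapted to all the sets $S_J$. On a cell, each coordinate $v_i$ that does not range over an interval is a root of some $P\in\mathcal P_i$, of constant multiplicity $m$. Put $Q_i=\partial^{m-1}P/\partial v_i^{m-1}$. Then the cell consists of regular zeros of the triangular system $Q$, and it has the same dimension as the manifold of regular zeros. So it is a connected open subset of that manifold.

We call a triangular system *admissible* if each $Q_i$ is a derivative, of order at least $0$, of a member of $\mathcal P_i$ with respect to $v_i$.

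### 4.4 Combination algorithm

> **Algorithm IGPE** (interpolant generation for polynomial constraints and *EUF*)
>
> **Input:** $\phi,\psi$ with $\phi\wedge\psi\models\bot$.
> **Output:** an interpolant, or "none exists".
>
> 1. Flatten and purify $\phi$ and $\psi$.
> 2. Compute a cylindrical decomposition adapted to all $S_J$, with a sample point $\xi$ and a triangular system $Q$ for each cell.
> 3. For each $J$ and each cell contained in $S_J$, try to solve (3) for each $e\notin J$. If some system has a solution $\mathbf p$, add one such pair $(e,\mathbf p)$ to $W_J$. Otherwise return "none exists".
> 4. Form (2), eliminate its quantifiers, and return the result.

**Theorem 3 (Soundness and Completeness of IGPE).** *If $\phi$ and $\psi$ have an interpolant, IGPE returns one. Otherwise it returns "none exists".*

*Proof.* If (3) has a solution, the witness covers a neighbourhood of $\xi$ in the cell. By analyticity it covers the whole cell. So if step 4 is reached, each $W_J$ covers $S_J$, and the output is an interpolant by the proof of Theorem 2.

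Conversely, suppose that an interpolant exists. By Theorem 2, each cell in $S_J$ is covered by finitely many witnesses. A connected analytic manifold is not a finite union of proper analytic subsets, so one of these witnesses covers the whole cell. By Lemma 4, step 3 succeeds for that cell. ∎

### 4.5 Complexity analysis

**Theorem 4.** *IGPE runs in doubly exponential time. In particular, if an interpolant exists, there is one of doubly exponential length. The existence of an interpolant is decidable in EXPSPACE.*

*Proof.* By (F1), step 2 takes doubly exponential time, and the degree bound $\delta$ for admissible systems is doubly exponential. So are $\delta_1$, $D$ and the size of (3). Step 3 is linear algebra over the number field of one sample point at a time, so it also takes doubly exponential time.

A chain has at most $|E|$ entries. Hence both the number and the length of the terms in $T$ are doubly exponential. When the terms are treated as free variables, each polynomial in (2) has degree at most $2$ and involves at most $n$ free variables. So (F3) gives the same bound for step 4.

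For the space bound we avoid sample points. Fix $J$ and an admissible system $Q$. A real linear system $Ax=b$ is solvable iff $A$ and $(A\,|\,b)$ have equal rank. The rank of a real matrix $A$ is determined by which coefficients of the characteristic polynomial of $A^TA$ vanish. So there is a quantifier-free formula $\mathit{Wit}_{J,Q}(\xi)$, of doubly exponential size, stating that (3) is solvable for some $e\notin J$. Consider the sentence
$$\exists\xi\,\exists\rho\,\forall v\ \Big(Q(\xi)=0\wedge\Delta(\xi)\ne0\wedge\rho>0\wedge\neg\mathit{Wit}_{J,Q}(\xi)\wedge\big(Q(v)=0\wedge\|v-\xi\|^2<\rho\rightarrow v\in S_J\big)\Big).\tag{4}$$

If (4) holds for some $J$ and $Q$, then $S_J$ contains a connected analytic manifold that no single witness covers. As in Theorem 3, finitely many witnesses cannot cover it either, so there is no interpolant. If (4) fails for all $J$ and $Q$, then step 3 succeeds on every cell, so an interpolant exists.

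There are doubly exponentially many pairs $(J,Q)$, so they can be enumerated in exponential space. The sets $\mathcal P_i$, the entries of (3) and the formulas $\mathit{Wit}_{J,Q}$ arise from the input by polynomially many rounds of determinants, characteristic polynomials and iterated matrix products. For (3), the matrices are those of the $Y_j$ acting on polynomials of bounded degree. All these matrices have doubly exponential size, and their polynomial entries can be packed into integers of doubly exponential length by Kronecker substitution.

By (F4), each bit of (4) can therefore be recomputed in exponential space when it is needed. The sentence has two quantifier blocks and $2n+1$ variables, so (F4) also decides it in exponential space. ∎

**Theorem 5.** *The existence of an interpolant is EXPSPACE-hard, and hence EXPSPACE-complete. There are pairs with $O(r)$ symbols that have an interpolant, but none of length less than $2^{2^{r-1}}$. Both claims hold when each formula is a conjunction of polynomial equations and one sign condition on a single application of a unary function symbol.*

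*Proof.* Given $g,h_1,\dots,h_m\in\mathbb Q[\mathbf x]$ with $h_1\ne0$, take common variables $\mathbf x,w_1,\dots,w_m$ and put
$$
\begin{aligned}
\phi&:=\ \bigwedge_i w_i=t\,h_i(\mathbf x)\ \wedge\ y\,h_1(\mathbf x)=1\ \wedge\ f(t\,g(\mathbf x))>0,\\
\psi&:=\ \bigwedge_i w_i=t'h_i(\mathbf x)\ \wedge\ y'h_1(\mathbf x)=1\ \wedge\ f(t'g(\mathbf x))\le0 .
\end{aligned}
$$
The equations force $t=t'$, so $\phi\wedge\psi\models\bot$. If $g=\sum q_ih_i$, then $f\big(\sum q_i(\mathbf x)w_i\big)>0$ is an interpolant.

Conversely, let $I$ be an interpolant. Apply Theorem 2 with $J=\emptyset$. There are finitely many polynomials $p$, of degree at most the length of $I$, such that every $(\mathbf x,t)$ with $h_1(\mathbf x)\ne0$ satisfies one of the equations
$$t\,g(\mathbf x)=p\big(\mathbf x,\,t\,h_1(\mathbf x),\dots,t\,h_m(\mathbf x)\big).$$
One of these equations must then hold identically. Comparing the coefficients of $t$ gives
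$$g=\sum_i\frac{\partial p}{\partial w_i}(\mathbf x,0)\,h_i .$$
So an interpolant exists iff $g\in(h_1,\dots,h_m)$, and its length bounds the degrees of the cofactors in some representation. Both claims now follow from (F5). ∎

**Remark 2.** The pairs in Theorem 5 are refuted by one cancellation and one use of congruence. Thus short refutations do not lead to short interpolants in this theory. Sharing subterms does not change this. A term with $s$ distinct subterms has degree at most $2^s$, so every interpolant of the pairs with $O(r)$ symbols has at least $2^{r-1}$ distinct subterms.

## 5 Beyond uninterpreted functions

Now let $f$ be a unary symbol that ranges over the nondecreasing functions $\mathbb R\to\mathbb R$. Quantifier-free satisfiability is still decidable: it suffices to instantiate monotonicity at the finitely many arguments of $f$ in the formula.

**Theorem 6.** *For polynomial constraints with one monotone unary function symbol, it is undecidable whether two mutually contradictory conjunctions have an interpolant. This holds even if the symbol is applied only once in each conjunction.*

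With *EUF*, an interpolant needs a term equal to a given argument, and Lemma 4 bounds the degree of that term. With a monotone function, it needs a term lying between two arguments. We show that the existence of such a term can encode a Diophantine equation.

**Lemma 5.** *From a nonconstant $P\in\mathbb Z[n_1,\dots,n_k]$ one can compute integers $d,r$, polynomials $B_1,\dots,B_r$ in $\mathbf n=(n_0,\dots,n_k)$, and polynomials $G_1,\dots,G_m\in\mathbb Q[u_0,\dots,u_k,\zeta_1,\dots,\zeta_r]$ such that:*

*(i) $B_1=n_0P$, $B_2=n_0$ and $G_1=\zeta_2^{\,d+1}$;*

*(ii) the elements of $\mathbb R[G_1,\dots,G_m]$ of degree at most $1$ in $\zeta$ are exactly the real linear combinations of the polynomials*
$$F_{\mathbf n}=u^{\mathbf n}\Big(1+\sum_jB_j(\mathbf n)\,\zeta_j\Big),\qquad\mathbf n\in\mathbb N^{k+1}.$$

*Proof.* Put $d=\deg P+1$ and $\Lambda=\mathbb Q[\eta_0,\dots,\eta_k]/(\eta_0,\dots,\eta_k)^{d+1}$. In $\Lambda$,
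$$\prod_i(1+\eta_i)^{n_i}=1+\sum_{0<|\beta|\le d}\binom{\mathbf n}{\beta}\eta^\beta .$$
The polynomials $\binom{\mathbf n}\beta=\prod_i\binom{n_i}{\beta_i}$ in this sum form a basis of the polynomials in $\mathbf n$ of degree at most $d$ without constant term. Extend the linearly independent pair $n_0P,\ n_0$ to another basis $B_1,\dots,B_r$. Then
$$\prod_i(1+\eta_i)^{n_i}=1+\sum_jB_j(\mathbf n)\,\varepsilon_j\tag{5}$$
for a basis $\varepsilon_1,\dots,\varepsilon_r$ of the maximal ideal of $\Lambda$.

Let $\mathfrak a$ be the kernel of the map $\mathbb Q[\zeta]\to\Lambda$ with $\zeta_j\mapsto\varepsilon_j$. Its generators can be computed from the multiplication table of $\Lambda$. Let $\mathfrak b$ be the ideal that $\mathfrak a$ generates in $\mathbb R[u,\zeta]$. It contains $(\zeta_1,\dots,\zeta_r)^{d+1}$. It contains no nonzero polynomial of degree at most $1$ in $\zeta$, because $1,\varepsilon_1,\dots,\varepsilon_r$ are linearly independent.

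By (5), $F_{\mathbf n}F_{\mathbf n'}\equiv F_{\mathbf n+\mathbf n'}\pmod{\mathfrak b}$, and $F_{\mathbf 0}=1$. Hence
$$A=\operatorname{span}_{\mathbb R}\{F_{\mathbf n}\}+\mathfrak b$$
is a subalgebra. If an element of $A$ has degree at most $1$ in $\zeta$, then so does its summand from $\mathfrak b$, which is therefore zero. So $A$ has the property in (ii), and it remains to compute generators of $A$.

Let $a_i$ be $F_{\mathbf n}$ for the $i$th unit vector $\mathbf n$. Let $A_0$ be generated by all $a_i$, all $(u_i-a_i)^{d+1}$ and all $\zeta_j^{d+1}$. Since $u_i-a_i\in(\zeta_1,\dots,\zeta_r)$, we have $A_0\subseteq A$. Each $u_i$ and each $\zeta_j$ satisfies a monic equation of degree $d+1$ over $A_0$. So the monomials with all exponents at most $d$ span $\mathbb R[u,\zeta]$ as an $A_0$-module.

Adjoin to $A_0$ the products of these monomials with the generators of $\mathfrak a$. The resulting subalgebra of $A$ contains $\mathfrak b$. It also contains $\prod_ia_i^{n_i}$, which is congruent to $F_{\mathbf n}$ modulo $\mathfrak b$. So it equals $A$. List its generators as $G_1,\dots,G_m$, starting with $\zeta_2^{\,d+1}$. ∎

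*Proof of Theorem 6.* It is undecidable whether a nonconstant $P\in\mathbb Z[n_1,\dots,n_k]$ has a zero in $\mathbb N^k$ [17]. Apply Lemma 5 to $P$. Put $\kappa_1=5$, $\kappa_2=4$, and $\kappa_j=3$ for $j\ge3$. Define
$$\Gamma(u,\zeta,z):=\ z\ge1\ \wedge\ \bigwedge_i1\le u_i\le2\ \wedge\ \bigwedge_jz^{\kappa_j}\le\zeta_j\le2z^{\kappa_j}.$$
With common variables $\mathbf x=(x_1,\dots,x_m)$, let
$$
\begin{aligned}
\phi&:=\ \mathbf x=G(u,\zeta)\ \wedge\ \Gamma(u,\zeta,z)\ \wedge\ f(\zeta_2)>0,\\
\psi&:=\ \mathbf x=G(u',\zeta')\ \wedge\ \Gamma(u',\zeta',z')\ \wedge\ f(2\zeta_2')\le0 .
\end{aligned}
$$
The equations for $x_1$ force $\zeta_2=\zeta_2'>0$. So $\phi\wedge\psi\models\bot$ by monotonicity. We show that an interpolant exists iff $P$ has a zero in $\mathbb N^k$.

*Suppose that $P(n_1,\dots,n_k)=0$.* Put $n_0=1$. Then $B_1(\mathbf n)=0$ and $B_2(\mathbf n)=1$, so uniformly on $\Gamma$,
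$$F_{\mathbf n}/\zeta_2=u^{\mathbf n}\big(1+O(1/z)\big).$$
Thus for some $z_0$, the ratio $F_{\mathbf n}/\zeta_2$ lies between two positive constants when $z\ge z_0$. The ratio $1/\zeta_2$ does so when $z\le z_0$.

By Lemma 5(ii), $F_{\mathbf n}=p(G)$ for some polynomial $p$. Hence there is a finite set $T$ of terms of the forms $2^ip(\mathbf x)$ and $2^i$, with $i\in\mathbb Z$, such that at every point of $\Gamma$ one of them lies in $[\zeta_2,2\zeta_2]$. Consider
$$\bigvee_{\tau\in T}\big(\tau>0\ \wedge\ x_1\le\tau^{d+1}\le2^{d+1}x_1\ \wedge\ f(\tau)>0\big).$$
The first two conjuncts say that $\zeta_2\le\tau\le2\zeta_2$. By monotonicity, this formula follows from $\phi$ and contradicts $\psi$.

*Suppose that $I$ is an interpolant.* In each argument of $f$ in $I$, replace every maximal function subterm by $0$ or $1$ in all possible ways, and substitute $\mathbf x=G(u,\zeta)$. This gives a finite set $\mathcal F\subset\mathbb R[G_1,\dots,G_m]$.

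At every point of $\Gamma$, some $F\in\mathcal F$ lies in $[\zeta_2,2\zeta_2]$. To see this, fix the point, and interpret $f$ once as the indicator function of $[\zeta_2,\infty)$ and once as that of $(2\zeta_2,\infty)$. Both functions are monotone. The first gives a model of $\phi$, and the second a model of $\psi$. They differ only on $[\zeta_2,2\zeta_2]$. If no member of $\mathcal F$ lay in that interval, then by induction all terms of $I$ would have the same values in both models, which is impossible.

Give $\zeta_j$ weight $\kappa_j$ and $u_i$ weight $0$. Choose $u_i,\theta_j\in[1,2]$ such that, for every nonzero $F\in\mathcal F$, the part of $F$ of highest weight does not vanish at $(u,\theta)$. Put $\zeta_j=\theta_jz^{\kappa_j}$ and let $z\to\infty$. Some $F\in\mathcal F$ lies in $[\theta_2z^4,2\theta_2z^4]$ for arbitrarily large $z$, so its weighted degree is exactly $4$.

Every monomial of degree at least $2$ in $\zeta$ has weight at least $6$. So Lemma 5(ii) gives $F=\sum q_{\mathbf n}F_{\mathbf n}$ with real $q_{\mathbf n}$. Since the weighted degree is $4$, the variable $\zeta_1$ does not occur in $F$, while $\zeta_2$ does. That is,
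$$\sum_{\mathbf n}q_{\mathbf n}\,n_0P(\mathbf n)\,u^{\mathbf n}=0,\qquad\sum_{\mathbf n}q_{\mathbf n}\,n_0\,u^{\mathbf n}\ne0$$
as polynomials in $u$. Hence some $\mathbf n$ has $q_{\mathbf n}n_0\ne0$, and for this $\mathbf n$ we have $P(\mathbf n)=0$. ∎

## 6 Conclusion

Outside the compact case, no algorithm can decide whether a path has interpolants with a prescribed number of polynomial inequalities. One nonconcave quadratic inequality per formula is enough for this. For the full combination of polynomial constraints with *EUF*, a complete algorithm exists, and the existence problem is EXPSPACE-complete. The next local extension, by a monotone function, is again undecidable.

These results concern what can be computed in principle. IGPE has not been implemented, and its worst-case degree bound is far too large for direct use. Sections 4 and 5 are about polynomial terms, as in [11]; their lower bounds do not apply if interpolants may also use division or root extraction. We leave open the complexity of Problem 2 with division, and the decidability of Problem 1 with only two shared variables at each cut.
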